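\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\halmos}{\rule{1ex}{1.4ex}}
\newenvironment{proof}{\noindent{\em Proof}.\ }{\hspace*{\fill}$\halmos$\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{define}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{pro}{Proposition}
\newtheorem{rk}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\K}{\mathcal K}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}

\title{Convergence Off Finitely Many Hypersurfaces in Singularly Perturbed Monotone Systems, with an Application to Double Phosphorylation Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang and Sontag proved that almost every trajectory of a singularly perturbed monotone system converges, provided that the equilibria form a totally disconnected set. This paper removes that hypothesis, lowers the smoothness to $C^1$, and shows that the non-convergent trajectories start on finitely many $C^1$ hypersurfaces, whose number is bounded independently of the small parameter. The dimension of this exceptional set is optimal. For the double phosphorylation cycle, we replace the unspecified smallness of the enzyme concentrations by one explicit inequality under which every trajectory converges. On an open set of rate constants, which includes multistationary ones, the inequality holds for all amounts of enzyme and substrate.
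\end{abstract}

\section{Introduction}

Monotone dynamical systems, whose flows preserve a partial order, are a basic tool in the analysis of biochemical networks. Their usefulness rests on Hirsch's theorem that almost every bounded solution of a strongly monotone system approaches the set of equilibria \cite{Hirsch}. For smooth systems, convergence to a single equilibrium holds on an open dense set \cite{Polacik,ST} and almost everywhere \cite{EHS}; see \cite{NWZ} for a recent version on manifolds. Tak\'a\v c \cite{Takac} showed that the exceptional points lie on countably many Lipschitz hypersurfaces, and the smoothness of invariant unordered hypersurfaces is studied in \cite{Terescak,Benaim}. By Smale's construction \cite{Smale}, such a hypersurface can carry arbitrary dynamics.

Negative feedback usually destroys monotonicity. Wang and Sontag \cite{WS} showed that almost everywhere convergence survives if the offending variables are fast. They assume $C^2$ data, convex invariant domains, and a totally disconnected set of equilibria. Niu and Xie \cite{NX} extended their invariant manifold argument to cones of rank two. Ofir, Lorenzetti and Margaliot \cite{OLM} avoided invariant manifolds by finding an invariant cone for the full system. Their result requires a quadratic cone, and matrix inequalities for both the slow and the fast dynamics on the whole state space.

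The main result of this paper assumes only $C^1$ data and nothing about the equilibria. It states that, on a convex domain, all trajectories converge except those starting on at most $k$ hypersurfaces of class $C^1$, where $k$ does not depend on the small parameter. To our knowledge, the finiteness is new even for an unperturbed system. Examples show that the exceptional set can have codimension one, and that neither of the two linear hypotheses on the fast and slow dynamics can be replaced by its nonlinear counterpart.

The motivating example in \cite{WS} is the dual futile cycle, the building block of MAPK cascades. The single futile cycle is globally convergent \cite{AS}, whereas the dual cycle can be bistable \cite{HR}. Convergence of the dual cycle is obtained in \cite{WS} when the enzymes are sufficiently scarce, with no estimate of how scarce. Vassena \cite{Vassena} recently excluded Hopf bifurcations for all rate constants, but this is a statement about equilibria and does not give convergence. We prove that every trajectory converges under an explicit inequality that does not involve the amount of substrate. If dissociation is at least twice as fast as catalysis, it places no restriction on the enzymes either. Convergence for all rate constants is not settled here.

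As in \cite{OLM}, our approach is to find a constant cone for the full system. We obtain it from a $C^1$ form of Tikhonov's theorem \cite{Tikhonov}. The main step is then to show that the flow expands the cone uniformly along all non-convergent trajectories. Ordered exceptional points are therefore driven a definite distance apart, and a bounded domain has room for only finitely many of them.

Section \ref{state} states the main theorem. Section \ref{pre} proves the required result on monotone systems, and Section \ref{details} applies it to singular perturbations. The futile cycle and the examples are in Section \ref{app}, and Section \ref{concl} concludes.

\section{Statement of the Main Theorem}
\label{state}

We study the system
\begin{equation}
\label{sys}
\frac{dx}{dt}=f(x,y,\e),\qquad \e\frac{dy}{dt}=g(x,y,\e).
\end{equation}
We write $z=(x,y)$, and denote the vector field by $F^\e$ and its flow by $\phi^\e_t$. The assumptions are as follows; the terms used in {\bf H6} are defined in Section \ref{pre}.

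\begin{description}
\item[H1] The sets $U\subset\R^n$ and $V\subset\R^m$ are open. The functions $f,g$ and their first derivatives in $(x,y)$ are continuous on $U\times V\times[0,\e_0]$.
\item[H2] There is a continuous $m_0:U\to V$ with $g(x,m_0(x),0)=0$.
\item[H3] For each $x\in U$, every solution of $dy/d\tau=g(x,y,0)$ in $V$ tends to $m_0(x)$ as $\tau\to\infty$.
\item[H4] The matrix $B(x)=D_yg(x,m_0(x),0)$ is Hurwitz for each $x\in U$.
\item[H5] There are sets $D_\e\subset U\times V$, $0\le\e\le\e_0$, such that $\{(z,\e)\,|\,z\in D_\e\}$ is compact and $D_\e$ is positively invariant under \eqref{sys} for $\e>0$.
\item[H6] The flow $\psi_t$ of the reduced system
\begin{equation}
\label{red}
\frac{dx}{dt}=f(x,m_0(x),0)
\end{equation}
has eventually positive derivatives, with respect to a cone $C\subset\R^n$, on $K_0=\{x\,|\,(x,m_0(x))\in D_0\}$.
\end{description}

\begin{rk}
By the implicit function theorem, $m_0$ is $C^1$ and $Dm_0=-B^{-1}D_xg$. Assumptions A1--A6 of \cite{WS} imply {\bf H1}--{\bf H6}. Their assumption A7, on the equilibria, has no counterpart here.
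\end{rk}

\begin{thm}
\label{main}
Assume {\bf H1}--{\bf H6}. There are $\e^*>0$, an integer $k$ and a cone $\K\subset\R^{n+m}$ such that, for each $\e\in(0,\e^*)$, there is a compact set $\Sigma_\e\subset D_\e$ for which the following hold.
\begin{enumerate}
\item The flow $\phi^\e_t$ has eventually positive derivatives on $D_\e$ with respect to $\K$.
\item Every forward trajectory starting in $D_\e\setminus\Sigma_\e$ has finite length and converges to an equilibrium.
\item For every convex $W\subset D_\e$, the set $\Sigma_\e\cap W$ lies in the union of $k$ graphs of $C^1$ functions over a hyperplane. Its $(n+m-1)$-dimensional Hausdorff measure is bounded independently of $\e$ and $W$.
\item If $n\le2$, every forward trajectory in $D_\e$ converges to an equilibrium.
\end{enumerate}
\end{thm}

If $D_\e$ is convex, the choice $W=D_\e$ yields Theorem 1 of \cite{WS}. For a general $D_\e$, taking balls for $W$ shows that convergence holds on an open, dense, full-measure subset of $\Int D_\e$.

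\section{Monotone Systems of Ordinary Differential Equations}
\label{pre}

This section concerns a single flow. We keep track of the constants, so that the result can later be applied uniformly in $\e$.

\begin{define}
A cone is a closed convex set $\K\subset\R^N$ with nonempty interior such that $\R_+\K\subset\K$ and $\K\cap(-\K)=\{0\}$. We write $v\le w$ if $w-v\in\K$. A matrix is strictly positive if it maps $\K\setminus\{0\}$ into $\Int\K$.
\end{define}

\begin{define}
A flow $\phi_t$ has eventually positive derivatives on a set $X$ if there is $T>0$ such that $D\phi_t(z)$ is strictly positive for all $z\in X$ and $t\ge T$.
\end{define}

Fix $e\in\Int\K$. In this section we use the norm
\[
\|w\|=\min\{a\ge0\,|\,-ae\le w\le ae\}.
\]
It is monotone on $\K$, and $\|A\|=\|Ae\|$ whenever $A\K\subset\K$. Fix also a linear functional $\Lambda$ with $\Lambda(w)\ge\|w\|$ on $\K$. Then $|\Lambda(w)|\le\Lambda(e)\|w\|$ for all $w$.

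Let $\phi_t$ be the flow of a $C^1$ vector field $F$, and let $X$ be a compact positively invariant set on which $\phi_t$ has eventually positive derivatives. Put $h=\phi_T$, and choose:
\begin{description}
\item[P1] a compact set $\mathcal A$ of strictly positive matrices containing $Dh(X)$;
\item[P2] a number $M\ge1$ that bounds the diameter of $X$, the norms $\|D\phi_t(z)\|$ for $z\in X$ and $0\le t\le T$, and $\|F\|$ on $h(X)$;
\item[P3] a common modulus of continuity for $h$ and $Dh$ on $X$.
\end{description}
We call a constant \emph{uniform} if it depends only on these choices and on $\K,e,\Lambda,T$. By the chain rule, each $Dh^j$ has a uniform modulus of continuity on $X$.

The first lemma is the finite-dimensional form of exponential separation \cite{PT}, which goes back to Birkhoff's contraction principle \cite{Birkhoff}. We include the short proof.

\begin{lemma}
\label{sep}
There are uniform $\sigma,\theta\in(0,1)$, and linear functionals $\nu_z$ depending continuously on $z\in X$, with $\nu_z(e)=1$ and $|\nu_z(w)|\le\|w\|$, such that for $j\ge1$:
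\begin{enumerate}
\item $\|Dh^j(z)w\|\ge\sigma\|Dh^j(z)\|\,\|w\|$ for $w\in\K$.
\item If $\nu_z(w)>2\theta^j\|w\|$, then $Dh^j(z)w\in\Int\K$. Conversely, this inclusion implies $\nu_z(w)>0$.
\item If $\nu_z(w)=0$, then $\|Dh^j(z)w\|\le2\theta^j\|Dh^j(z)\|\,\|w\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness there is $\sigma\in(0,1)$ with
\begin{equation}
\label{sig}
Aw\ge\sigma\|A\|\,\|w\|\,e\qquad(A\in\mathcal A,\ w\in\K).
\end{equation}
Write $Dh^j(z)=A'A$ with $A=Dh(z)$. Applying $A'$ to \eqref{sig} gives $\|A'Aw\|\ge\sigma\|A'\|\|A\|\|w\|$, which implies part 1.

Now let $w$ be arbitrary, and put $u_j=Dh^j(z)e$ and $w_j=Dh^j(z)w$. Let $[a_j,b_j]$ be the smallest interval with $a_ju_j\le w_j\le b_ju_j$. These intervals are nested and lie in $[-\|w\|,\|w\|]$. The vectors $w_j-a_ju_j$ and $b_ju_j-w_j$ belong to $\K$ and add up to $(b_j-a_j)u_j$. One of them, say $v$, thus has norm at least $\frac12(b_j-a_j)\|u_j\|$. With $A=Dh(h^jz)$, inequality \eqref{sig} gives
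\[
Av\ge\tfrac\sigma2(b_j-a_j)\|A\|\,\|u_j\|\,e\ge\tfrac\sigma2(b_j-a_j)u_{j+1}.
\]
Hence $b_j-a_j\le2\theta^j\|w\|$, where $\theta=1-\sigma/2$.

Let $\nu_z(w)$ be the common point of the intervals. Since $\Lambda(w_j)/\Lambda(u_j)\in[a_j,b_j]$, the functional $\nu_z$ is a uniform limit of linear functionals that are continuous in $z$. Part 2 holds because $w_j\in\Int\K$ exactly when $a_j>0$. Part 3 holds because in that case $|a_j|,|b_j|\le2\theta^j\|w\|$.
\end{proof}

Taking $w=Dh^i(z)e$ in part 1, at the point $h^iz$, we obtain
\begin{equation}
\label{super}
\|Dh^{i+j}(z)\|\ge\sigma\|Dh^j(h^iz)\|\,\|Dh^i(z)\|.
\end{equation}

We also need Whitney's extension theorem \cite{Whitney}, in the following form. Let $s$ be a real function on a compact subset of a Euclidean space, and let $a\mapsto l_a$ be a continuous family of linear functionals on that set. If $s(b)-s(a)-l_a(b-a)=o(|b-a|)$ uniformly, then $s$ extends to a $C^1$ function on the whole space.

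\begin{pro}
\label{finite}
There are a uniform integer $k$ and a compact set $\Sigma\subset X$ with the following properties. Every forward trajectory starting in $X\setminus\Sigma$ has finite length, and so converges to an equilibrium. For every convex $W\subset X$, the set $\Sigma\cap W$ is covered by $k$ sets of the form
\[
\{\hat z+s(\hat z)e\,|\,\hat z\in\hat\Gamma\},
\]
where $\hat\Gamma\subset\ker\Lambda$ is compact, and $s$ is $C^1$ on $\ker\Lambda$ and $1$-Lipschitz on $\hat\Gamma$.
\end{pro}

\begin{proof}
We use throughout the identity $F(\phi_tz)=D\phi_t(z)F(z)$.

\emph{Step 1: eventually monotone trajectories.} Suppose that $\nu_z(F(z))\ne0$. By Lemma \ref{sep}, $F(\phi_tz)\in\pm\K$ for all large $t$, with a fixed sign. Then $\|F(\phi_tz)\|\le\pm\frac d{dt}\Lambda(\phi_tz)$, so the trajectory has finite length.

It remains to study the compact set $Z=\{z\in X\,|\,\nu_z(F(z))=0\}$. Part 2 of Lemma \ref{sep} shows that $h(Z)\subset Z$, and part 3 gives
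\begin{equation}
\label{speed}
\|F(h^jz)\|\le2\theta^j\|Dh^j(z)\|\,\|F(z)\|\qquad(z\in Z).
\end{equation}

\emph{Step 2: definition of $\Sigma$.} Choose $\ell$ with $2\theta^\ell(2/\sigma+1)\le1/2$, and put $H=h^\ell$. Choose a uniform $r>0$ such that $DH$ differs by at most $1$ at points of $X$ within distance $r$. The trajectory from $z$ to $H(z)$ has length at most $L\|F(z)\|$, where $L=\ell TM^\ell$. Put $\delta=r/(2L)$, and call $z\in Z$ \emph{trapped} if
\[
\|DH(z)\|<2/\sigma\quad\text{and}\quad\|F(z)\|<\delta.
\]

If $z$ is trapped, we claim that $\|F(H^jz)\|\le2^{-j}\delta$ for all $j$. Indeed, if this holds up to the index $j$, then $\|H^jz-z\|\le2L\delta=r$. Hence $\|DH(H^jz)\|\le2/\sigma+1$, and \eqref{speed} gives the claim for $j+1$. Trapped points therefore have trajectories of finite length.

Let $\Sigma$ be the set of $z\in Z$ such that no $h^jz$, $j\ge0$, is trapped. It is compact, $h(\Sigma)\subset\Sigma$, and all trajectories starting outside $\Sigma$ have finite length.

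\emph{Step 3: uniform expansion.} We claim that there is a uniform $c_0>0$ with
\begin{equation}
\label{expand}
\|DH^j(z)\|\ge c_02^j\qquad(z\in h(\Sigma),\ j\ge0).
\end{equation}
Let $i$ be the largest index in $\{0,\dots,j\}$ with $\|F(H^iz)\|\ge\delta$, and let $i=0$ if there is none. Since $\|F(z)\|\le M$ and $\theta^\ell\le1/2$, inequality \eqref{speed} gives
\[
\|DH^i(z)\|\ge2^i\min\{1,\delta/(2M)\};
\]
for $i=0$ this is trivial. By \eqref{super}, passing from $DH^i(z)$ to $DH^{i+1}(z)$ multiplies the norm by at least $(\sigma\min_{\mathcal A}\|A\|)^\ell$. For $i<i'<j$, the point $H^{i'}z$ has speed less than $\delta$ and is not trapped, so $\|DH(H^{i'}z)\|\ge2/\sigma$. By \eqref{super}, each of these remaining steps at least doubles the norm. This proves \eqref{expand}.

Fix $j_0\ge1$ with $c_02^{j_0}\ge1+2\Lambda(e)/\sigma$, and put $G=H^{j_0}$. There is a uniform $r_1>0$ such that $\|DG(z)\|\ge2\Lambda(e)/\sigma$ at all $z\in X$ within distance $r_1$ of $h(\Sigma)$. At these points, part 1 of Lemma \ref{sep} gives
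\begin{equation}
\label{double}
\Lambda(DG(z)w)\ge2\Lambda(w)\qquad(w\in\K).
\end{equation}

\emph{Step 4: chains are short.} An \emph{increasing arc} is a piecewise $C^1$ curve in $X$ with derivative in $\K$. Its \emph{height} is the increment of $\Lambda$ along it. The height is at least the length, and at most $\Lambda(e)M$.

If an increasing arc starts in $h(\Sigma)$ and has height $a>0$, its initial piece of height $\min\{a,r_1\}$ lies where \eqref{double} holds. Its image under $G$ is thus an increasing arc that starts in $h(\Sigma)$ and has height at least $2\min\{a,r_1\}$. Consequently its image under $G^i$ has height at least $r_1$ for all large $i$.

We may assume that $W$ is closed. For $z,z'\in\Sigma\cap W$, write $z\prec z'$ if $\nu_\zeta(z'-z)>0$ for every $\zeta$ in the segment $[z,z']$. In that case, by Lemma \ref{sep} and compactness, $h^j$ maps the segment to an increasing arc of positive height for all large $j$. Given a chain $z_0\prec z_1\prec\dots\prec z_q$, apply $h^j$ and then $G^i$, with $j$ and $i$ large, to the polygon through its points. The result is an increasing arc of height at least $qr_1$. Hence
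\[
q<k:=1+\lfloor\Lambda(e)M/r_1\rfloor.
\]

\emph{Step 5: the hypersurfaces.} As in Mirsky's theorem \cite{Mirsky}, define the rank of $z\in\Sigma\cap W$ as the largest $q$ for which a chain as above ends at $z$. Let $\Gamma_q$ be the closure of the set of points of rank $q$. The sets $\Gamma_0,\dots,\Gamma_{k-1}$ cover $\Sigma\cap W$.

Since $z\prec z'$ forces $z'$ to have the larger rank, and $\prec$ is an open condition, no two points of $\Gamma_q$ are related. So for $z,z'\in\Gamma_q$ the intermediate value theorem gives $\zeta\in[z,z']$ with $\nu_\zeta(z'-z)=0$. Writing $z=\hat z+se$ and $z'=\hat z'+s'e$ with $\hat z,\hat z'\in\ker\Lambda$, this reads
\[
s'-s=-\nu_\zeta(\hat z'-\hat z).
\]
Thus $\Gamma_q$ is the graph of a $1$-Lipschitz function on a compact subset of $\ker\Lambda$. Moreover,
\[
|s'-s+\nu_z(\hat z'-\hat z)|\le\|\nu_z-\nu_\zeta\|\,\|\hat z'-\hat z\|=o(\|\hat z'-\hat z\|)
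\]
uniformly, because $\nu$ is uniformly continuous on $X$. Whitney's theorem provides the $C^1$ extension.
\end{proof}

\section{Details of the Proof}
\label{details}

We show that, for $t>0$, the map $\phi^\e_t$ and its derivative have limits as $\e\to0$, and then read off a cone from the limit. In this section $|\cdot|$ denotes Euclidean norms and the associated operator norms. By {\bf H1} and {\bf H5}, the functions $f,g$ and their derivatives in $(x,y)$ are bounded on the sets $D_\e$ by a constant $M_0$.

\subsection{The fast dynamics}

Let $D_*\subset D_0$ be the compact set of all limits of sequences $z_j\in D_{\e_j}$ with $0<\e_j\to0$. Let $K_*$ be its projection to the $x$-space.

\begin{lemma}
\label{attract}
We have $K_*\subset K_0$. For each $\delta>0$ there is $\tau_\delta$ such that, for all small $\e$, every solution in $D_\e$ satisfies $|y(t)-m_0(x(t))|\le\delta$ for $t\ge\e\tau_\delta$.
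\end{lemma}

\begin{proof}
In the time $\tau=t/\e$, system \eqref{sys} is a regular perturbation of
\begin{equation}
\label{layer}
dx/d\tau=0,\qquad dy/d\tau=g(x,y,0).
\end{equation}
By continuous dependence, $D_*$ is positively invariant under \eqref{layer}. By {\bf H3}, it contains $(x,m_0(x))$ whenever it contains $(x,y)$. Hence $K_*\subset K_0$.

A quadratic Lyapunov function for $B(x)$ shows that $m_0(x)$ is exponentially stable, with neighborhoods and constants that are locally uniform in $x$. By compactness, the convergence in {\bf H3} is therefore uniform on $D_*$. Choose $\tau_\delta$ so that all solutions of \eqref{layer} in $D_*$ satisfy $|y(\tau_\delta)-m_0(x)|\le\delta/2$. For small $\e$, continuous dependence gives the required estimate at $t=\e\tau_\delta$ for all initial points in $D_\e$. Positive invariance extends it to later times.
\end{proof}

\begin{lemma}
\label{decay}
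Along a solution $z(t)$ in $D_\e$, let $Y(t,s)$ be the transition matrix of $\e\dot\eta=D_yg(z(t),\e)\eta$. There are positive constants $\e_1,M_1,\mu$, independent of the solution, such that
\[
|Y(t,s)|\le M_1e^{-\mu(t-s)/\e}\qquad(0\le s\le t,\ 0<\e\le\e_1).
\]
\end{lemma}

\begin{proof}
By {\bf H4} and compactness, there is $\tau_1$ with $|e^{\tau_1B(x)}|\le1/4$ for all $x\in K_*$. Take $\delta$ small, then $\e$ small, and let $s\ge\e\tau_\delta$. The point $x(s)$ is close to some $\bar x\in K_*$, and $x$ moves by $O(\e)$ during $[s,s+\e\tau_1]$. By Lemma \ref{attract}, $D_yg(z(t),\e)$ stays as close as we wish to $B(\bar x)$ on this interval. Hence $|Y(s+\e\tau_1,s)|\le1/2$. The initial interval $[0,\e\tau_\delta]$, and any leftover interval of length less than $\e\tau_1$, contribute bounded factors.
\end{proof}

\subsection{The limit of the flow and of its derivative}

Define the linear maps
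\[
L_t(x)(\xi,\eta)=\big(D\psi_t(x)\xi,\ Dm_0(\psi_tx)D\psi_t(x)\xi\big).
\]

\begin{lemma}
\label{limit}
Suppose that $0<\e_j\to0$, $z_j\in D_{\e_j}$, $z_j\to(x,y)$, and $t_j\to t>0$. Then $\psi_s(x)\in K_*$ for all $s\ge0$, and
\[
\phi^{\e_j}_{t_j}(z_j)\to(\psi_tx,m_0(\psi_tx)),\qquad D\phi^{\e_j}_{t_j}(z_j)\to L_t(x).
\]
Moreover, for each $T>0$, the quantities $\sup_{0\le s\le T}|D\phi^\e_s(z)|$ and $|F^\e(\phi^\e_Tz)|$ are bounded independently of $z\in D_\e$ and $\e\in(0,\e_1]$.
\end{lemma}

\begin{proof}
The $x$-components of the solutions have Lipschitz constant $M_0$. By Lemma \ref{attract} and dominated convergence, every locally uniform limit of them solves \eqref{red}, and it stays in $K_*$. Uniqueness for \eqref{red} now shows that $\phi^{\e_j}_s(z_j)\to(\psi_sx,m_0(\psi_sx))$, uniformly for $s$ in compact subsets of $(0,\infty)$.

A solution $(\xi,\eta)$ of the variational equation of \eqref{sys} satisfies
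\begin{align}
\dot\xi&=D_xf\,\xi+D_yf\,\eta,\label{xi}\\
\eta(t)&=Y(t,0)\eta(0)+\int_0^{t/\e}Y(t,t-\e\tau)\,(D_xg\,\xi)(t-\e\tau)\,d\tau.\label{eta}
\end{align}
Lemma \ref{decay} therefore gives
\begin{equation}
\label{etabound}
|\eta(t)|\le M_1e^{-\mu t/\e}|\eta(0)|+\frac{M_0M_1}\mu\sup_{0\le s\le t}|\xi(s)|.
\end{equation}
Inserting this in \eqref{xi} and using Gronwall's inequality yields the bound on $D\phi^\e_s$. The velocity also solves the variational equation, with $|\xi|\le M_0$ and $|\eta(0)|\le M_0/\e$. So \eqref{etabound} yields the bound on $F^\e(\phi^\e_Tz)$.

Finally, fix an initial vector, and let $(\xi_j,\eta_j)$ be the corresponding solution of the variational equation along the $j$-th trajectory. The $\xi_j$ are equi-Lipschitz on bounded intervals. Pass to a subsequence converging locally uniformly to some $\xi$. For fixed $\tau$, the matrix $Y(t_j,t_j-\e_j\tau)$ tends to $e^{\tau B(\psi_tx)}$. Dominated convergence in \eqref{eta} gives
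\[
\eta_j(t_j)\to\int_0^\infty e^{\tau B}\,d\tau\;D_xg\;\xi(t)=Dm_0(\psi_tx)\xi(t),
\]
where $B$ and $D_xg$ are evaluated at the limit point. This holds for every $t>0$. Passing to the limit in the integral form of \eqref{xi}, we see that $\xi$ solves the variational equation of \eqref{red}. The limit is thus independent of the subsequence, and it is the one asserted.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
Let $T$ be the time given by {\bf H6}. Choose a linear functional $\lambda$ with $\lambda(\xi)\ge|\xi|$ on $C$, and a number $R>\max_{K_*}|Dm_0|$. Define the cone
\[
\K=\{(\xi,\eta)\,|\,\xi\in C,\ |\eta|\le R\lambda(\xi)\}.
\]
A nonzero vector of $\K$ has $\xi\in C\setminus\{0\}$. By {\bf H6}, the matrix $L_t(x)$ is therefore strictly positive for $x\in K_*$ and $t\ge T$.

By Lemma \ref{limit}, $\phi^\e_t(z)$ and $D\phi^\e_t(z)$ extend continuously to $\e=0$ on the compact set
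\[
\big((D_*\times\{0\})\cup\{(z,\e)\,|\,z\in D_\e,\ 0<\e\le\e_1\}\big)\times[T,2T].
\]
Strict positivity is an open condition. Hence there is $\e^*\in(0,\e_1]$ such that $D\phi^\e_t(z)$ is strictly positive for $0<\e\le\e^*$, $z\in D_\e$ and $t\in[T,2T]$. The chain rule extends this to all $t\ge T$, which proves part 1.

The same continuous extension provides a set $\mathcal A$ as in {\bf P1}, and a modulus as in {\bf P3}, that serve for all $X=D_\e$ with $\e\le\e^*$. Lemma \ref{limit} provides a common $M$ in {\bf P2}. Parts 2 and 3 now follow from Proposition \ref{finite}. The bound on the Hausdorff measure holds because the $k$ sets are $1$-Lipschitz graphs over sets of uniformly bounded diameter.

For part 4, write $w=(\xi,\eta)$ and let $Q=\{w\,|\,|\eta|\le R|\xi|\}$. Choose $\beta\in(0,1/(1+R)]$ so small that $|L_T(x)w|\le|w|/4$ whenever $x\in K_*$ and $|\xi|\le\beta|w|$. The maps $L_t(x)$ send every vector with $\xi\neq0$ into $\Int Q$. After decreasing $\e^*$, we thus have, for all $z\in D_\e$,
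\begin{align*}
|\xi|\le\beta|w|&\ \Longrightarrow\ |D\phi^\e_T(z)w|\le|w|/2,\\
|\xi|\ge\beta|w|&\ \Longrightarrow\ D\phi^\e_t(z)w\in Q\quad(T\le t\le2T).
\end{align*}
All vectors of $Q$ satisfy $|\xi|\ge\beta|w|$. So the velocity $w(t)$ of a nonconstant trajectory is either halved at every multiple of $T$, in which case the trajectory converges, or lies in $Q\setminus\{0\}$ for all large $t$.

Consider the second case. If $\xi(t)\in\pm C$ at one of these times, then $w(t)\in\pm\K$, and the trajectory converges as in Step 1 of the proof of Proposition \ref{finite}. Otherwise $n=2$, and $\xi(t)$ remains in one component of $\R^2\setminus(C\cup-C)$. This component is a sector of opening less than $\pi$, so some linear functional $\lambda'$ satisfies $\lambda'(\xi)\ge|\xi|$ on it. Then $|w(t)|\le(1+R)\frac d{dt}\lambda'(x(t))$, and again the trajectory has finite length.
\end{proof}

\section{Applications}
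\label{app}

\subsection{The dual futile cycle}

The network is
\begin{gather*}
S_0+E\rightleftharpoons C_1\to S_1+E\rightleftharpoons C_2\to S_2+E,\\
S_2+F\rightleftharpoons C_3\to S_1+F\rightleftharpoons C_4\to S_0+F.
\end{gather*}
Let $a_i,b_i,c_i>0$ be the binding, dissociation and catalytic constants of $C_i$. Put $d_i=b_i+c_i$, and let $K_{mi}=d_i/a_i$ be the Michaelis--Menten constants. In the notation of \cite{WS}, $(c_1,c_2,c_3,c_4)=(k_2,k_4,h_2,h_4)$. Mass action kinetics gives
\begin{equation}
\label{cycle}
\begin{aligned}
{}[C_1]'&=a_1[S_0][E]-d_1[C_1],&[C_3]'&=a_3[S_2][F]-d_3[C_3],\\
[C_2]'&=a_2[S_1][E]-d_2[C_2],&[C_4]'&=a_4[S_1][F]-d_4[C_4],\\
([S_0]+[C_1])'&=c_4[C_4]-c_1[C_1],\quad&([S_2]+[C_3])'&=c_2[C_2]-c_3[C_3].
\end{aligned}
\end{equation}
The state space is the compact polytope of nonnegative concentrations with given positive totals
\begin{gather*}
E_{tot}=[E]+[C_1]+[C_2],\qquad F_{tot}=[F]+[C_3]+[C_4],\\
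S_{tot}=[S_0]+[S_1]+[S_2]+[C_1]+[C_2]+[C_3]+[C_4].
\end{gather*}

For this system, a cone for the full dynamics can be written down without passing to a limit. Define
\begin{gather*}
d=\min_id_i,\qquad c=\max\{c_1,c_3\}+\max\{c_2,c_4\},\\
\rho=\min\Big\{1,\ \max\Big\{\frac{E_{tot}}{K_{m1}},\frac{E_{tot}}{K_{m2}},\frac{F_{tot}}{K_{m3}},\frac{F_{tot}}{K_{m4}}\Big\}\Big\}.
\end{gather*}

\begin{thm}
\label{futile}
If
\begin{equation}
\label{cond}
4\rho c<(1+\rho)^2d,
\end{equation}
then every trajectory of \eqref{cycle} converges to an equilibrium.
\end{thm}

The proof uses the theorem of \cite{WS2} that \eqref{cycle} has at most three positive equilibria for given rate constants and totals. The coordinates $[S_0]+[C_1]$ and $[S_2]+[C_3]$ are also used in \cite{Vassena}, and Lyapunov functions built from maxima and minima of rates appear in \cite{AA}.

\medskip
\begin{proof}
\emph{Step 1: equations for the velocity.} Put
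\begin{gather*}
p=([S_0]+[C_1])',\qquad q=-([S_2]+[C_3])',\\
(v_1,v_2,v_3,v_4)=([C_1]',-[C_2]',-[C_3]',[C_4]'),\\
(\alpha_1,\dots,\alpha_4)=(a_1[E],a_2[E],a_3[F],a_4[F]),\\
(\beta_1,\dots,\beta_4)=(a_1[S_0],a_2[S_1],a_3[S_2],a_4[S_1]).
\end{gather*}
The conservation laws give $[E]'=v_2-v_1$, $[F]'=v_3-v_4$ and $[S_1]'=q-p+v_2-v_4$. Differentiating \eqref{cycle}, we find
\begin{align*}
p'&=c_4v_4-c_1v_1,\\
v_1'&=\alpha_1(p-v_1)+\beta_1(v_2-v_1)-d_1v_1,\\
v_2'&=\alpha_2(p-q+v_4-v_2)+\beta_2(v_1-v_2)-d_2v_2,
\end{align*}
together with the three equations obtained by the exchange $p\leftrightarrow q$, $1\leftrightarrow3$, $2\leftrightarrow4$.

Let $\kappa=2\rho/(1+\rho)$, $\gamma=1/\kappa-1=(1-\rho)/(2\rho)$, and $\delta_i=d_i-\gamma\alpha_i$. Either $\gamma=0$ and $\rho=1$, or $\alpha_i\le\rho d_i$. In both cases, by \eqref{cond},
\begin{equation}
\label{margin}
\delta_i\ge\delta_0:=\tfrac12(1+\rho)d>\kappa c.
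\end{equation}
Introduce $\xi_i=p-v_i/\kappa$ for $i=1,2$, and $\xi_i=q-v_i/\kappa$ for $i=3,4$. Then
\begin{equation}
\label{vel}
\begin{aligned}
p'&=\kappa c_4(q-\xi_4)+\kappa c_1(\xi_1-p),\\
\xi_1'&=p'+\delta_1(p-\xi_1)+\beta_1(\xi_2-\xi_1)-\alpha_1\xi_1/\kappa,\\
\xi_2'&=p'+\delta_2(p-\xi_2)+\beta_2(\xi_1-\xi_2)+\alpha_2(\xi_4-\xi_2)+\gamma\alpha_2(q-\xi_2),
\end{aligned}
\end{equation}
together with the exchanged equations. The six variables $p,q,\xi_1,\dots,\xi_4$ are linear coordinates for the velocity.

\emph{Step 2: an invariant cone.} Let
\[
\K=\{p\ge0,\ q\ge0,\ 0\le\xi_i\le p+q\ \text{for }i=1,\dots,4\}.
\]
On $\K$ we have $p'\ge-\kappa cp$ and $q'\ge-\kappa cq$. In particular, $p'\ge0$ on the face $p=0$. Let $i\in\{1,2\}$. By \eqref{margin} and \eqref{vel},
\begin{align*}
\xi_i'&\ge p'+\delta_ip\ge0&&\text{on the face }\xi_i=0,\\
(p+q-\xi_i)'&\ge q'+\delta_iq\ge0&&\text{on the face }\xi_i=p+q.
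\end{align*}
The other faces follow by the exchange symmetry. So $\K$ and $-\K$ are positively invariant under the linear system \eqref{vel}.

On $\pm\K$, all six variables are bounded in absolute value by $\pm(p+q)$, which is the derivative of a bounded function. A trajectory whose velocity meets $\pm\K$ therefore has finite length, and converges.

\emph{Step 3: a Lyapunov function outside $\pm\K$.} Let $\Delta$ be the difference between the largest and the smallest of the seven quantities $0,p,q,\xi_1,\dots,\xi_4$. It is a norm of the velocity. Consider a time at which the velocity is outside $\pm\K$, so that $\Delta>0$. Call $(a,b)$ an \emph{extremal pair} if $a$ is one of these quantities attaining the maximum, and $b$ is one attaining the minimum.

Let $\mathcal P=\{p,\xi_1,\xi_2\}$ and $\mathcal Q=\{q,\xi_3,\xi_4\}$. By \eqref{vel},
\begin{equation}
\label{ext}
a\in\mathcal P\ \Rightarrow\ a'\le p'-\delta_0(a-p),\qquad b\in\mathcal P\ \Rightarrow\ b'\ge p'+\delta_0(p-b),
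\end{equation}
and likewise for $\mathcal Q$, with $q$ in place of $p$. Up to the exchange symmetry and an overall change of sign, there are three cases.
\begin{enumerate}
\item $a,b\in\mathcal P$. Then $(a-b)'\le-\delta_0\Delta<0$.

\item $a\in\mathcal P$, and $b$ is the constant $0$. All variables are nonnegative and the velocity is not in $\K$, so $a>p+q$. Hence $p'\le\kappa c_4q+\kappa c_1(a-p)\le\kappa c(a-p)$, and
\[
(a-b)'\le-(\delta_0-\kappa c)(a-p)<0.
\]

\item $a\in\mathcal P$ and $b\in\mathcal Q$. Here
\begin{align*}
p'-q'&=\kappa\big[c_1(\xi_1-p)+c_2(\xi_2-p)+c_3(q-\xi_3)+c_4(q-\xi_4)\big]\\
&\le\kappa c\big[(a-p)+(q-b)\big]-\kappa c_1(a-\xi_1)-\kappa c_3(\xi_3-b).
\end{align*}
With \eqref{margin} and \eqref{ext}, this gives
\[
(a-b)'\le-\kappa c_1(a-\xi_1)-\kappa c_3(\xi_3-b)\le0.
\]
If $(a-b)'=0$, then $(\xi_1,\xi_3)$ is also an extremal pair. For that pair we keep the last terms in the equations for $\xi_1$ and $\xi_3$, and obtain
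\[
(\xi_1-\xi_3)'\le-(\alpha_1\xi_1-\alpha_3\xi_3)/\kappa.
\]
This is negative if $[E],[F]>0$.
\end{enumerate}
Thus $\Delta$ is nonincreasing while the velocity stays outside $\pm\K$. If in addition $[E],[F]>0$, then at each time some extremal pair has $(a-b)'<0$. In that case $\Delta$ is not constant on any interval: at an interior time of such an interval, every extremal pair would have a local maximum of $a-b$.

\emph{Step 4: convergence.} By Step 2, it suffices to consider a trajectory whose velocity never meets $\pm\K$. By Step 3, $\Delta$ takes a constant value $\Delta_\infty$ on its $\omega$-limit set $\Omega$.

Solutions in $\Omega$ stay in the state space for all $t\in\R$. Since $[E]'>0$ wherever $[E]=0$, they satisfy $[E]>0$, and likewise $[F]>0$. By Step 3, the velocity of such a solution must meet $\pm\K$. The solution then converges, so $\Delta_\infty=0$ and $\Omega$ consists of equilibria.

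At an equilibrium we have $[E],[F]>0$, and \eqref{cycle} shows that the other seven concentrations are all zero or all positive. As $S_{tot}>0$, they are positive. By \cite{WS2} there are at most three equilibria, and the connected set $\Omega$ is a single point.
\end{proof}

\begin{cor}
Every trajectory of \eqref{cycle} converges in each of the following cases.
\begin{enumerate}
\item $d>c$, with arbitrary binding constants and totals. This holds, for instance, if $\min_ib_i\ge2\max_ic_i$.
\item The rate constants and $S_{tot}$ are arbitrary, and
\[
E_{tot}\le\frac d{4c}\min\{K_{m1},K_{m2}\},\qquad F_{tot}\le\frac d{4c}\min\{K_{m3},K_{m4}\}.
\]
\end{enumerate}
\end{cor}

\begin{proof}
In the first case, use $4\rho\le(1+\rho)^2$. In the second, $4\rho c\le d$.
\end{proof}

Case 2 gives an explicit threshold for $\e=E_{tot}/S_{tot}$ in Theorem 2 of \cite{WS}, and case 1 removes the threshold altogether. Neither case is confined to systems with a unique equilibrium by an assumption on the catalytic constants. In particular, whenever $c_1c_3<c_2c_4$, suitable totals give several positive equilibria \cite{CM}, and this inequality is compatible with case 1.

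\subsection{Further examples}

Three examples show the limits of Theorem \ref{main}. In them, $J$ is the rotation of $\R^2$ by a right angle.

\medskip\noindent
\emph{The exceptional set can have codimension one.} Let $x=(s,w)\in\R\times\R^2$, and consider
\[
\dot s=\sin s,\qquad\dot w=(\cos s-\tfrac12-|w|^2)w+Jw,\qquad\e\dot y=-y
\]
on the invariant set $-\pi\le s\le(2j-1)\pi$, $|w|\le1$, $|y|\le1$. For a variation $(\tilde s,\tilde w)$ with $\tilde s>0$, the ratio $r=|\tilde w|/\tilde s$ satisfies $\dot r\le1-r/2$. So {\bf H6} holds for the cone $|\tilde w|\le3\tilde s$, and {\bf H1}--{\bf H5} are immediate.

Every trajectory with $s\in2\pi\mathbb Z$ and $w\ne0$ approaches a periodic orbit on which $|w|^2=1/2$. These initial points fill pieces of $j$ parallel hyperplanes. Thus the dimension in part 3 is optimal, and part 4 fails for $n=3$.

\medskip\noindent
\emph{Asymptotic stability cannot replace {\bf H4}.} Let $y\in\R^2$, and consider
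\[
\dot x=-x,\qquad\e\dot y=(\e-|y|^2)y+\e Jy
\]
on $|x|\le1$, $|y|\le1$, with $\e_0=1$. The fast equation $dy/d\tau=-|y|^2y$ is globally asymptotically stable, and all assumptions except {\bf H4} hold. Yet every trajectory with $y\ne0$ approaches a periodic orbit of radius $\sqrt\e$.

\medskip\noindent
\emph{Strong monotonicity cannot replace {\bf H6}.} Consider
\[
\dot x_1=x_2^3-2x_1^3+\e(x_1-4x_2),\qquad\dot x_2=x_1^3-2x_2^3+\e(4x_1+x_2),\qquad\e\dot y=-y.
\]
In the reduced system, each component is strictly increasing in the other variable, so the reduced flow is strongly monotone for the positive quadrant. However, $D\psi_t(0)$ is the identity. (In particular, strong monotonicity does not imply positive derivatives, contrary to Proposition 2 in the arXiv version of \cite{WS}.) A direct computation gives
\[
x\cdot\dot x\le\e|x|^2-\tfrac12|x|^4,\qquad x_1\dot x_2-x_2\dot x_1\ge4\e|x|^2-\tfrac32|x|^4.
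\]
By the first inequality, the set $|x|\le1$, $|y|\le1$ is positively invariant for $\e\le1/2$, and every equilibrium has $|x|^2\le2\e$. By the second, the only equilibrium is then the origin. It repels in the $x$-plane, with eigenvalues $\e(1\pm4i)$. Hence no trajectory with $x\ne0$ converges.

\section{Conclusions}
\label{concl}

A singular perturbation of a flow with eventually positive derivatives again has eventually positive derivatives, for a constant cone in the original coordinates. Uniform expansion along non-convergent trajectories then confines them to finitely many $C^1$ hypersurfaces, with no assumption on the equilibria. For the dual futile cycle, an explicit cone and a Lyapunov function outside it give convergence of all trajectories, including cases with abundant enzymes and several equilibria. Whether the cycle can oscillate when \eqref{cond} fails remains open. By \cite{Vassena}, such an oscillation could not arise from a Hopf bifurcation.

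\end{document}
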